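# Optimal parameter-free line search for nonconvex–strongly-concave minimax optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma, Xiao and Zhang gave a parameter-free line-search method for nonconvex–strongly-concave minimax problems. It has an $O(\varepsilon^{-2})$ iteration bound, and its iterates converge under the Kurdyka–Łojasiewicz (KL) property. We give a first-order line-search method, based on the same merit function, that finds an $\varepsilon$-stationary point with
$$O\Big(\sqrt\kappa\,\big(\sqrt{L\rho}\,\Delta\,\varepsilon^{-2}+\sqrt{L\Delta}\,\varepsilon^{-1}\big)\Big)$$
oracle calls, plus an additive logarithmic term. Here $L$, $\rho$ and $\mu$ are the smoothness, weak-convexity and strong-concavity constants, $\kappa=L/\mu$, and $\Delta$ is the initial primal gap. The method knows none of these quantities, nor $\varepsilon$. We prove a matching lower bound for every $\rho\in[0,L]$, valid even for deterministic methods that know all the constants. The method also retains the KL convergence guarantees.

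## 1. Setting and results

Consider $\min_x\max_y f(x,y)$ over Euclidean spaces, where $f$ is $C^1$ and each $f(x,\cdot)$ is $\mu$-strongly concave. Let $y^\star(x)$ be the inner maximizer, put $\Phi(x)=f(x,y^\star(x))$, and assume $\inf\Phi>-\infty$.

Write $z=(x,y)$, $p=\nabla_xf$ and $q=\nabla_yf$. An oracle call returns $f(z)$ and $\nabla f(z)$. For the starting point $z^{\rm in}$, put
$$\Delta=\Phi(x^{\rm in})-\inf\Phi,\qquad g_0=\|\nabla f(z^{\rm in})\|.$$

**Assumption A.** There is a closed convex set $Z=X\times Y$ that contains all queried points and satisfies $y^\star(X)\subseteq Y$. On $Z$, the gradient $\nabla f$ is $L$-Lipschitz and $f(x,y)+\frac\rho2\|x\|^2$ is convex in $x$, where $0\le\rho\le L$.

One can always take $\rho=L$. If $\nabla f$ is globally Lipschitz, the assumption holds with $Z$ the whole space. It also holds if $\nabla f$ is locally Lipschitz and the queries are bounded.

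Put $\kappa=L/\mu$. Strong concavity and Danskin's formula $\nabla\Phi(x)=p(x,y^\star(x))$ give, for $z\in Z$,
$$\|y-y^\star(x)\|\le\frac{\|q(z)\|}\mu,\qquad 0\le\Phi(x)-f(z)\le\frac{\|q(z)\|^2}{2\mu},\qquad \|\nabla\Phi(x)\|\le\|p(z)\|+\kappa\|q(z)\|.\tag{1}$$

### Previous results

*Unknown constants.* Ma, Xiao and Zhang [1, Theorems 3.13, 3.17, 4.5] perform line search on $f+\frac\beta2\|\nabla_yf\|^2$. For $f\in C^3$ and bounded iterates, they prove an $O(\varepsilon^{-2})$ iteration bound with problem-dependent constants, and convergence of the iterates under the KL property. Their parameter-free version uses Hessian-vector products.

Other adaptive methods [2–5] have suboptimal dependence on $\kappa$, for example $\kappa^3$ in [5]. Ke, Mei and Zhang [6] give accelerated parameter-free methods for two neighbouring classes: strongly-convex–strongly-concave problems, and nonconvex–concave problems with bounded dual domain. Their rate for the latter is $O(\varepsilon^{-5/2})$. For pure minimization, optimal parameter-free methods are due to Lan, Ouyang and Zhang [7].

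*Known constants.* The upper bound $\tilde O(\sqrt\kappa L\Delta\varepsilon^{-2})$ is in [8, 9], and the lower bound $\Omega(\sqrt\kappa L\Delta\varepsilon^{-2})$ is in [9, 10]. Wu et al. [11] extend the lower bound to randomized methods. They also show that an additive term $\sqrt\kappa\log_+(g_0/(\varepsilon\sqrt\kappa))$ is necessary.

Zhang, Xu and So [12] remove the multiplicative logarithms from the upper bound, for the joint-residual and Moreau-envelope criteria on a compact dual domain. Their method uses $L$, $\mu$, and bounds on $\Delta$ and the dual diameter. If $\rho$ is known too, the proximal point method with the solver of [8] replaces $L$ by $\sqrt{L\rho}$ at the price of logarithmic factors. See [13] for a related use of weak convexity.

### New results

The algorithm of Section 3 takes only $z^{\rm in}$ as input. After $N$ oracle calls, its output $\hat z_N$ is a queried point minimizing $\|p(z)\|+N^2\|q(z)\|$.

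**Theorem 1 (complexity).** There is an absolute constant $C$ such that, under Assumption A, for every $\varepsilon>0$ and every
$$N\ge C\sqrt\kappa\left[\frac{\sqrt{L\rho}\,\Delta}{\varepsilon^2}+\frac{\sqrt{L\Delta}}{\varepsilon}+\log\Big(2\kappa\big(1+\tfrac{g_0}\varepsilon\big)\Big)\right],\tag{2}$$
we have $\|\nabla f(\hat z_N)\|\le\varepsilon$ and $\|\nabla\Phi(\hat x_N)\|\le\varepsilon$.

As in [1], $\Phi$ has the *KL property* at $\bar x$ with exponent $\theta\in[\frac12,1)$ if $\|\nabla\Phi(x)\|\ge c|\Phi(x)-\Phi(\bar x)|^\theta$ near $\bar x$ for some $c>0$.

**Theorem 2 (convergence).** Under Assumption A, the algorithm restarts finitely often. Unless it stops at a zero of $\nabla f$, one of the following holds after the last restart.

(a) The warm start runs forever, and its iterates converge linearly to a zero of $\nabla f$.

(b) The line search generates a sequence $(z_k)$ with $\nabla f(z_k)\to0$, $\nabla\Phi(x_k)\to0$ and $\lim\Phi(x_k)\le\Phi(x^{\rm in})$.

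In case (b), suppose that $(x_k)$ is bounded, which is automatic if $\Phi$ is coercive. Suppose also that $\Phi$ has the KL property at its critical points. Then $z_k$ converges to a zero $z^*$ of $\nabla f$, and for some $c>0$,
$$\|z_k-z^*\|=\begin{cases}O(e^{-cN_k}),&\theta=\frac12,\\ O\big(N_k^{-(1-\theta)/(2\theta-1)}\big),&\theta>\frac12.\end{cases}$$
Here $\theta$ is the exponent at $x^*$, and $N_k\ge k$ counts all oracle calls up to the acceptance of $z_k$.

**Theorem 3 (lower bound).** Let $L\ge2\mu>0$, $0\le\rho\le L$ and $\kappa L\Delta\ge10^5\varepsilon^2>0$. For every deterministic first-order algorithm started at $0$, there is an instance satisfying Assumption A on the whole space, with primal gap at most $\Delta$ and $g_0^2\le2\mu\Delta$, on which the first
$$c\sqrt\kappa\left[\frac{\sqrt{L\rho}\,\Delta}{\varepsilon^2}+\frac{\sqrt{L\Delta}}\varepsilon\right]$$
queries all have $\|\nabla\Phi\|>\varepsilon$. Here $c>0$ is absolute, the output counts as a query, and the dimension may depend on the parameters.

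Taking $\rho=L$ in Theorem 1 gives the leading term $\sqrt\kappa L\Delta\varepsilon^{-2}$. To my knowledge, this is the first parameter-free method with the optimal dependence on $\kappa$. For $\rho<L$, the $\varepsilon^{-2}$ term is smaller than that of the tuned method [12] by the factor $\sqrt{\rho/L}$, and it vanishes when $f$ is convex in $x$.

If $g_0^2\le2L\Delta$ and $L\Delta/\varepsilon^2\ge10^5\log^2(e\kappa)$, the middle term of (2) absorbs the logarithm. In this regime, Theorems 1 and 3 determine the deterministic complexity of reaching $\|\nabla\Phi\|\le\varepsilon$ up to an absolute constant, for all $\rho\in[0,L]$ and $\kappa\ge2$.

*Scope.* The method has nested loops and unoptimized constants, and no claim is made about practical speed. When $\nabla f$ is only locally Lipschitz, boundedness is assumed for all queries, including rejected trials.

### Main ideas

We use the merit function of [1], with $\beta=1/\sigma$ for a guess $\sigma$ of $\mu$. Three devices give the optimal rate.

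1. Each failed test identifies which guess to change, so no grid search is needed.
2. A trial point is computed by proximal steps with geometrically increasing regularization. This makes both partial gradients small without a logarithmic loss.
3. If $\sigma>\mu$, the merit function need not be bounded below, so its decrease need not be real progress. Periodic *audits* either refute a guess or imply, once they are long enough, that the decrease is at most $2\Delta$.

Through Section 5, constants in $O(\cdot)$ are absolute.

## 2. A saddle-point subroutine

This section combines extragradient steps [14], accelerated inexact proximal steps [15, 16] and accumulative regularization [7, 17]. That combination is due to [6]. We prove a version that uses smoothness only through explicit tests, which lets us distinguish a wrong smoothness guess from a wrong convexity guess.

Fix a guess $\ell>0$. An *alarm* aborts the current computation. Every routine queries its input and output points.

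Let $a,b>0$, with $a/b$ an integer power of $2$. A *model of type $(a,b)$* is a function
$$F=f+\tfrac\alpha2\|x\|^2-\tfrac\beta2\|y\|^2+\text{affine},\qquad 0\le\alpha\le2a,\quad0\le\beta\le2b.$$
Put $G_F=(\nabla_xF,-\nabla_yF)$, $H=\operatorname{diag}(aI,bI)$ and $\|z\|_H^2=\langle z,Hz\rangle$.

Call the model *valid* if it is $a$-strongly convex in $x$ and $b$-strongly concave in $y$ on $Z$. It then has a unique saddle point $z_F$ on $Z$, and for all $z\in Z$,
$$\langle G_F(z_F),z-z_F\rangle\ge0,\qquad\langle G_F(z),z-z_F\rangle\ge\|z-z_F\|_H^2,\qquad\|z-z_F\|_H\le\|G_F(z)\|_{H^{-1}}.\tag{3}$$

The following routines are defined for all models, valid or not.

**Halve$(F,z)$ when $a=b$.** Put $\tau=1/(2\ell+4a)$. Repeat the following $\lceil2/(\tau a)\rceil$ times, then return $z$. Compute $w=z-\tau G_F(z)$ and raise an *$\ell$-alarm* unless
$$\|\nabla f(w)-\nabla f(z)\|\le\ell\|w-z\|.\tag{4}$$
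Then replace $z$ by $z-\tau G_F(w)$.

**Halve$(F,z)$ when $a>b$.** Put $z_0=z$, $v_0=y_0$, $\lambda_k=2/(k+2)$ and $K=\lceil6\sqrt{a/b}\rceil$. For $k=0,\dots,K-1$, compute
$$\begin{aligned}\tilde y_k&=(1-\lambda_k)y_k+\lambda_kv_k,\\ z_{k+1}&=\mathrm{Solve}\big(F-\tfrac a2\|y-\tilde y_k\|^2,\ (x_k,\tilde y_k),\ \tfrac14\big),\\ v_{k+1}&=v_k+\nabla_yF(z_{k+1})/(a\lambda_k).\end{aligned}$$
Return $z_K$. The inner model is given type $(a,a)$, which is allowed because $2b\le a$. When $a<b$, use the same routine with $x,y$ exchanged and $F$ replaced by $-F$.

**Shrink$(F,z)$.** If $a=b\ge\ell$, perform test (4) once, for $w=z-\tau G_F(z)$, and return $z$. Otherwise, apply Halve three times to obtain $\bar z$. Obtain $(a',b')$ by doubling the smaller of $a,b$, or both if they are equal. Return Shrink$(F',\bar z)$, where
$$F'=F+\tfrac{a'-a}2\|x-\bar x\|^2-\tfrac{b'-b}2\|y-\bar y\|^2$$
has type $(a',b')$.

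**Solve$(F,z,\delta)$, for $0<\delta\le1$.** Apply Halve $\lceil\log_2(14/\delta)\rceil$ times, then apply Shrink.

The definitions are not circular, since routines with $a=b$ call only routines with equal parameters.

**Proposition 4.** Put $W=(\ell+\max\{a,b\})/\sqrt{ab}$. Solve always makes $O(W\log(2/\delta))$ calls. If $F$ is valid and no alarm occurs, its output $z'$ satisfies
$$\|G_F(z')\|_{H^{-1}}\le\delta\|z'-z\|_H.\tag{5}$$

*Proof.* We also show that Halve and Shrink always cost $O(W)$. For valid $F$ and no alarm, we show that their outputs satisfy, respectively,
$$\|z'-z_F\|_H\le\tfrac12\|z-z_F\|_H,\qquad\|G_F(z')\|_{H^{-1}}\le7\|z-z_F\|_H.\tag{6}$$

*Step 1: Halve with $a=b$.* Let $z^+=z-\tau G_F(w)$. Test (4) gives $\|z^+-w\|\le\frac12\|w-z\|$. By (3),
$$\begin{aligned}\|z^+-z_F\|^2&=\|z-z_F\|^2-2\tau\langle G_F(w),w-z_F\rangle-\|w-z\|^2+\|z^+-w\|^2\\&\le\|z-z_F\|^2-2\tau a\|w-z_F\|^2-\tfrac34\|w-z\|^2.\end{aligned}\tag{7}$$
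Since $\tau a\le\frac14$, this is at most $(1-\tau a)\|z-z_F\|^2$. The contraction follows, and the number of steps is $O(W)$.

*Step 2: Shrink, given the claims for Halve.* In the base case, (7) gives $\frac34\tau^2\|G_F(z)\|^2\le\|z-z_F\|^2$. Since $1/\tau\le6a$ and $12/\sqrt3<7$, the claim holds.

Otherwise, let $S=H'-H$, so that $0\preceq S\preceq H$. Put $d=\|\bar z-z_F\|_H\le\frac18\|z-z_F\|_H$. The model $F'$ is valid, and (3) for $F$ and $F'$ gives
$$\|z_{F'}-z_F\|_H^2\le\langle G_F(z_{F'}),z_{F'}-z_F\rangle\le\langle S(\bar z-z_{F'}),z_{F'}-z_F\rangle.$$
Thus $\|z_{F'}-z_F\|_{H'}^2\le\langle S(\bar z-z_F),z_{F'}-z_F\rangle$, and so $\|z_{F'}-z_F\|_{H'}\le d$. Hence $d':=\|\bar z-z_{F'}\|_{H'}\le(1+\sqrt2)d$.

By induction on the recursion depth, $\|G_{F'}(z')\|_{H'^{-1}}\le7d'$. Then (3) gives $\|z'-\bar z\|_{H'}\le8d'$. Since $G_F(z')=G_{F'}(z')-S(z'-\bar z)$,
$$\|G_F(z')\|_{H^{-1}}\le(7\sqrt2+8)d'\le45d\le7\|z-z_F\|_H.$$

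While $a\ne b$, each recursion level divides $W$ by $\sqrt2$. Each later level except the last has $a=b<\ell$, costs $O(\ell/a)$, and doubles $a$. The total cost is therefore $O(W)$.

*Step 3: Solve, given the claims for Halve and Shrink.* By (3) and (6),
$$\|z'-z_F\|_H\le\|G_F(z')\|_{H^{-1}}\le\tfrac\delta2\|z-z_F\|_H.$$
So $\|z-z_F\|_H\le2\|z'-z\|_H$, and (5) follows. The cost bound is immediate. This completes the proof for $a=b$.

*Step 4: Halve with $a>b$.* The case $a<b$ is symmetric. The cost is $O(K(\ell+a)/a)=O(W)$. Write $z_F=(x^*,y^*)$ and $F^*=F(z_F)$, and define
$$E_k=F^*-F(z_k)+\|\nabla_xF(z_k)\|^2/a.$$
Strong convexity and Young's inequality give
$$F^*-F(x,y_k)+\tfrac a4\|x-x_k\|^2\le E_k\qquad(x\in X).\tag{8}$$
Taking $x=x^*$ and using strong concavity shows $E_k\ge\frac14\|z_k-z_F\|_H^2$.

Fix $k$. Write $\lambda=\lambda_k$, $(P,Q)=\nabla F(z_{k+1})$, $u=x_{k+1}-x_k$ and $s=y_{k+1}-\tilde y_k$. By (5) for the inner model,
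$$\|P\|^2+\|Q-as\|^2\le\tfrac{a^2}{16}(\|u\|^2+\|s\|^2).\tag{9}$$
Combine concavity of $F(x_{k+1},\cdot)$ first with (8), and then with $F(x_{k+1},y^*)\ge F^*+\frac a2\|x_{k+1}-x^*\|^2$. This gives
$$\begin{aligned}F^*-F(z_{k+1})&\le E_k-\tfrac a4\|u\|^2+\langle Q,y_k-y_{k+1}\rangle,\\F^*-F(z_{k+1})&\le-\tfrac a2\|x_{k+1}-x^*\|^2+\langle Q,y^*-y_{k+1}\rangle.\end{aligned}$$
Add these with weights $1-\lambda$ and $\lambda$. With $V_k=\frac a2\|v_k-y^*\|^2$, the inner products sum to
$$\lambda\langle Q,y^*-v_k\rangle-\langle Q,s\rangle=\lambda^2(V_k-V_{k+1})+\tfrac1{2a}\|Q-as\|^2-\tfrac a2\|s\|^2.$$
Using (9), we obtain
$$E_{k+1}+\lambda^2V_{k+1}\le(1-\lambda)E_k+\lambda^2V_k+a\Big(\tfrac1{16}-\tfrac{1-\lambda}4\Big)\|u\|^2-\tfrac{a\lambda}2\|x_{k+1}-x^*\|^2.$$

For $k\ge1$, the last two terms are nonpositive. For $k=0$, we have $\lambda=1$, and their sum is at most $\frac a8\|x_0-x^*\|^2$. Hence $E_1+V_1\le\frac a2\|z-z_F\|^2$. Since $(1-\lambda_k)/\lambda_k^2\le1/\lambda_{k-1}^2$, telescoping gives
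$$\|z_K-z_F\|_H^2\le4E_K\le\frac{8a}{b(K+1)^2}\|z-z_F\|_H^2\le\tfrac14\|z-z_F\|_H^2.$$
Steps 2 and 3 now apply to all types. ∎

## 3. The algorithm

The algorithm runs in *stages*, each with fixed guesses $\ell\ge\sigma>0$. Within a stage, define
$$h(z)=f(z)+\frac{\|q(z)\|^2}{2\sigma},\qquad R_r(z)^2=\|p(z)\|^2+\frac r\sigma\|q(z)\|^2,\qquad R=R_\ell.$$
Note that $R\ge\|\nabla f\|$.

### Building blocks

**Test$(z,y')$.** Raise a *$\sigma$-alarm* unless
$$f(x,y')\le f(z)+\langle q(z),y'-y\rangle-4\sigma\|y'-y\|^2.$$
By Young's inequality, passing the test implies
$$f(x,y')\le h(z)-\tfrac72\sigma\|y'-y\|^2.\tag{10}$$

**Step$(z,u,r,\delta)$.** Form the model of type $(r/2,\sigma)$
$$F(x',y')=f(x',y')+\tfrac r2\|x'-u\|^2-\tfrac\sigma2\|y'-y\|^2.$$
Compute $z^+=\mathrm{Solve}(F,z,\delta)$. Run Test$(z,y^+)$ and Test$(z^+,y)$, and return $z^+$.

**Trial$(z,r)$, for $r=2^{-I}\ell$ with an integer $I\ge0$.** Put $z^0=z$ and compute
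$$z^{i+1}=\mathrm{Step}(z^i,x^i,2^ir,2^{-i}/32),\qquad i=0,\dots,I.$$
The point $z^+=z^{I+1}$ is *accepted* if
$$h(z)-h(z^+)\ge\tfrac14\max\big\{R(z^+)^2/r,\ r\|x^+-x\|^2\big\},\tag{11}$$
and *rejected* otherwise.

**Polish$(\bar z)$.** Put $w_0=\bar z$. Step $i\ge1$ computes
$$w_i=(u_i,v_i)=\mathrm{Step}(w_{i-1},\bar x,\ell,1/32)$$
and runs Test$(\bar z,v_i)$. Write
$$s_i=u_i-\bar x,\qquad\tilde R_i^2=\|p(w_i)+\ell s_i\|^2+\frac\ell\sigma\|q(w_i)\|^2.$$
Step $i$ then raises an $\ell$-alarm unless
$$\tilde R_i\le2^{-i}R(\bar z),\qquad\ell\|s_i\|\le3R(\bar z),\qquad h(w_i)\le f(\bar x,v_i)+\frac{\tilde R_i^2}{2\ell}-\frac\ell4\|s_i\|^2.\tag{12}$$

### Main loop

Pick any $y'\ne y^{\rm in}$ and initialize
$$\ell=\sigma=\frac{\|q(x^{\rm in},y')-q(z^{\rm in})\|}{\|y'-y^{\rm in}\|}\in[\mu,L].$$
An $\ell$-alarm doubles $\ell$, and a $\sigma$-alarm halves $\sigma$. Either alarm ends the stage and starts a new one. The algorithm stops if it queries a zero of $\nabla f$. A stage proceeds as follows.

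1. **Warm start.** Run Polish$(z^{\rm in})$ until the first $i\ge1$ with $h(w_i)\le f(x^{\rm in},v_i)$. Set $z_0=w_i$ and $r=\ell$. Thus $h(z_0)\le\Phi(x^{\rm in})$.

2. **Line search, for $k=0,1,\dots$.** Run Trial$(z_k,r)$.
   - If it is rejected and $r<\ell$, double $r$ and try again.
   - If it is rejected and $r=\ell$, raise an $\ell$-alarm.
   - If it is accepted, set $z_{k+1}=z^+$ and $r_k=r$, and give the iteration the *weight* $\omega_k=\sqrt{\ell/r_k}\ge1$. Then halve $r$ if $R(z_{k+1})\ge R(z_k)/2$.

3. **Audits.** The iterations are grouped into epochs $j=1,2,\dots$. Epoch $j$ ends as soon as its weights sum to at least $2^j$. Let $\bar z_j$ minimize $R$ among the points accepted in that epoch. Run $2^j$ steps of Polish$(\bar z_j)$, then resume the line search where it was interrupted.

By Proposition 4, a step of Polish costs $O(\sqrt{\ell/\sigma})$ calls. A trial costs
$$O\Big(\sum_{i\ge0}\frac{(i+1)\,\ell}{\sqrt{2^ir\sigma}}\Big)=O\big(\sqrt{\ell/\sigma}\,\sqrt{\ell/r}\big).\tag{13}$$

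## 4. What rejections and alarms imply

**Lemma 5.** Suppose $\gamma:=\rho/r+\delta\le1/16$, and Step$(z,u,r,\delta)$ returns $z^+$ without an alarm. Put
$$M=\operatorname{diag}(rI,\sigma I),\quad D=\|z^+-z\|_M,\quad\eta=\sqrt\sigma\|y^+-y\|,\quad g=\|G_F(z)\|_{M^{-1}}.$$
Then
$$\|G_F(z^+)\|_{M^{-1}}\le\delta D,\qquad(1-2\gamma)D^2+16\eta^2\le g^2.\tag{14}$$
If $u=x$, then also
$$h(z^+)\le h(z)-\tfrac12(D^2+\eta^2),\qquad R_{2r}(z^+)^2\le(1+\sqrt2\delta)^2\,r\,(D^2+\eta^2).\tag{15}$$

*Proof.* The model is valid and $H\preceq M$, so (5) gives the first part of (14).

Write $(d_x,d_y)=z^+-z$. Weak convexity gives
$$\begin{aligned}f(x^+,y)&\ge f(z)+\langle p(z),d_x\rangle-\tfrac\rho2\|d_x\|^2,\\f(x,y^+)&\ge f(z^+)-\langle p(z^+),d_x\rangle-\tfrac\rho2\|d_x\|^2.\end{aligned}\tag{16}$$
The two passed tests bound the left sides from above. Adding all four inequalities yields
$$\langle p(z^+)-p(z),d_x\rangle-\langle q(z^+)-q(z),d_y\rangle\ge8\eta^2-\rho\|d_x\|^2.$$
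Consequently,
$$(1-\rho/r)D^2+8\eta^2\le\langle G_F(z^+)-G_F(z),z^+-z\rangle\le\delta D^2+gD.$$
Using $2gD\le g^2+D^2$ proves (14).

Now let $u=x$. Then
$$(p(z^+),-q(z^+))=G_F(z^+)-M(z^+-z).\tag{17}$$
The triangle inequality gives $R_{2r}(z^+)\le\sqrt{r(D^2+\eta^2)}+\sqrt{2r}\,\delta D$, which proves the second part of (15).

By (16), (17) and $r\|d_x\|^2=D^2-\eta^2$,
$$f(z^+)\le f(x,y^+)-(D^2-\eta^2)+\gamma D^2,\qquad\frac{\|q(z^+)\|^2}{2\sigma}\le\eta^2+\delta^2D^2.$$
Together with (10), these give $h(z^+)\le h(z)-(1-\gamma-\delta^2)D^2-\frac32\eta^2$. This proves the first part of (15). ∎

**Lemma 6.** A trial can be rejected only if $r<32\rho$. Condition (12) can fail only if $\ell<32\rho$.

*Proof.* Consider a completed trial with $r\ge32\rho$. Its step $i$ has $\delta_i=2^{-i}/32$ and $\gamma_i\le2^{-i}/16$. Put $A_i=D_i^2+\eta_i^2$. By Lemma 5,
$$R_{2^{i+1}r}(z^{i+1})^2\le(1+\sqrt2\delta_i)^2\,2^irA_i\le\frac{(1+\sqrt2\delta_i)^2}{1-2\gamma_i}R_{2^ir}(z^i)^2.$$
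The fraction is at most $\exp\big(2^{-i}(\frac{\sqrt2}{16}+\frac17)\big)\le\exp(2^{-i}/4)$. Use the first inequality for $i=0$ and both inequalities for $i\ge1$ to obtain
$$R(z^+)^2\le R_{2\ell}(z^+)^2\le e^{1/2}rA_0\le2rA_0.$$
Moreover,
$$h(z)-h(z^+)\ge\tfrac12\sum_iA_i,\qquad r\|x^+-x\|^2\le\Big(\sum_i2^{-i/2}D_i\Big)^2\le2\sum_iA_i.$$
Hence (11) holds.

Next consider step $i$ of Polish with $\ell\ge32\rho$. Here $g=\tilde R_{i-1}/\sqrt\ell$, and (14) gives $\eta\le g/4$ and $D\le\frac32g$. Therefore
$$\tilde R_i\le\sqrt\ell\,(\eta+D/32)\le\tfrac12\tilde R_{i-1},\qquad\ell\|u_i-u_{i-1}\|\le\tfrac32\tilde R_{i-1}.$$
Since $\tilde R_0=R(\bar z)$, the first two conditions in (12) follow. For the third, weak convexity and Young's inequality give
$$f(w_i)\le f(\bar x,v_i)+\langle p(w_i),s_i\rangle+\tfrac\rho2\|s_i\|^2\le f(\bar x,v_i)+\frac{\|p(w_i)+\ell s_i\|^2}{2\ell}-\frac{\ell-\rho}2\|s_i\|^2.$$
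Add $\|q(w_i)\|^2/(2\sigma)$ to both sides. ∎

An $\ell$-alarm therefore implies $\ell<\max\{L,32\rho\}\le32L$. A $\sigma$-alarm implies $\sigma>\mu/8$. So there are finitely many stages, and in all of them
$$\ell\le64L,\qquad\mu/16\le\sigma\le L,\qquad\sqrt{\ell/\sigma}\le32\sqrt\kappa.\tag{18}$$
The guesses need not ever become correct. The rest of the analysis uses only the tests that were passed.

## 5. Proof of Theorem 1

The next three lemmas concern a single stage.

**Lemma 7 (cost).** Put $\omega_{-1}=1$. Iteration $k$, including rejected trials, costs $O(\sqrt{\ell/\sigma}\,\omega_{k-1})$ calls. Epoch $j$ and its audit cost $O(2^j\sqrt{\ell/\sigma})$ calls. Both bounds also hold if an alarm interrupts them.

*Proof.* The first trial of iteration $k$ has $\sqrt{\ell/r}\le\sqrt2\,\omega_{k-1}$, and later trials double $r$. So (13) gives the first claim, and $\omega_k\le\sqrt2\,\omega_{k-1}$.

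By induction on $j$, every weight in epoch $j$ is at most $\sqrt2\cdot2^j$. Indeed, its predecessor is at most $2^j$, either because the epoch had not ended or by the induction hypothesis. Hence the sum of $\omega_{k-1}$ over the iterations $k$ begun in epoch $j$ is at most $2^j+2^j$. The audit adds $2^j$ steps of Polish. ∎

**Lemma 8 (audit).** If audit $j$ is completed and $J=2^j$ satisfies $4^J\ge8\kappa$, then $h(z_0)-h(\bar z_j)\le2\Delta$.

*Proof.* Put $\Gamma=h(z_0)-h(\bar z_j)$. By (11), $h(z_k)$ is nonincreasing and $R(\bar z_j)^2\le4\ell\Gamma$. By (1), (12), (10) and $\sigma\le L$,
$$\inf\Phi\le h(w_J)+\frac{\|q(w_J)\|^2}{2\mu}\le h(\bar z_j)+\Big(1+\frac\sigma\mu\Big)\frac{\tilde R_J^2}{2\ell}\le h(\bar z_j)+4\kappa\,4^{-J}\Gamma.$$
Since $h(z_0)\le\Phi(x^{\rm in})$, we get $\Gamma\le\Delta+\Gamma/2$. ∎

Put $B(\varepsilon)=\sqrt\rho\,\Delta/\varepsilon^2+\sqrt\Delta/\varepsilon$.

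**Lemma 9 (progress).** Suppose $h$ decreases by at most $2\Delta$ over a block of consecutive iterations, and every point accepted in the block has $R>\varepsilon$. Then the weights of the block sum to at most $C_0\sqrt\ell\,B(\varepsilon)$, where $C_0$ is absolute.

*Proof.* By (11), $\sum1/r_k\le8\Delta/\varepsilon^2$. If $\Delta=0$, the block is empty. Otherwise put $r_*=\varepsilon^2/(8\Delta)$, so that $r_k\ge r_*$ throughout the block.

For $r_k<64\rho$ we have $r_k^{-1/2}\le8\sqrt\rho/r_k$. These iterations contribute at most $64\sqrt\rho\,\Delta/\varepsilon^2$ to $\sum r_k^{-1/2}$.

Now fix a value $\bar r\ge64\rho$ that occurs $n\ge1$ times in the block. By Lemma 6, the parameter $r$ never reaches $\bar r$ from below. So these $n$ iterations are consecutive, and $r$ is not halved after any of the first $n-1$. Each of those $n-1$ iterations therefore more than halves $R$.

It follows that the first of the $n$ accepted points has $R>2^{n-2}\varepsilon$. By (11), $4^{n-2}\le\bar r/r_*$. Each interval $[2^ir_*,2^{i+1}r_*)$ contains at most one possible value $\bar r$. So these iterations contribute in total at most
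$$r_*^{-1/2}\sum_{i\ge0}(i+3)2^{-i/2}=O(\sqrt\Delta/\varepsilon).$$
Multiplying by $\sqrt\ell$ proves the lemma. ∎

*Proof of Theorem 1.* Fix $\Lambda\ge\kappa$. Call $z\in Z$ *good* if $\|p(z)\|+\Lambda\|q(z)\|\le\varepsilon$. By (1), a good point satisfies both conclusions of the theorem. If the algorithm stops, it has queried a good point. Put
$$J_0=\big\lceil\log_2\big(200\Lambda^2(1+g_0/\varepsilon)\big)\big\rceil.$$
We claim that every stage raises an alarm or queries a good point within
$$O\Big(\sqrt{\ell/\sigma}\,J_0+\frac\ell{\sqrt\sigma}B(\varepsilon)\Big)\tag{19}$$
calls.

If the warm start continues past step $i$, the third condition in (12) gives $\ell\|s_i\|\le\sqrt2\tilde R_i$. With (18), this yields
$$\max\{\ell\|s_i\|,\,R(w_i)\}\le3\tilde R_i\le96\sqrt\kappa\,g_0\,2^{-i}.\tag{20}$$
Since $\|p\|+\Lambda\|q\|\le2\Lambda R$, the point $w_{J_0}$ is good if the warm start continues past step $J_0$.

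Otherwise, let $j$ be the least integer with $2^j\ge J_0+25C_0\sqrt\ell\,B(\varepsilon)$. By Lemma 7, within the budget (19) the stage ends or completes audit $j+1$. Suppose it completes that audit.

Lemma 8, applied to audit $j+1$, shows that $h$ decreased by at most $2\Delta$ during epoch $j$. The weights of that epoch sum to more than $C_0\sqrt\ell\,B(\varepsilon/5)$. So Lemma 9 gives $R(\bar z_j)\le\varepsilon/5$. By (12), the last point $w$ of audit $j$ satisfies
$$\|p(w)\|\le4R(\bar z_j),\qquad\Lambda\|q(w)\|\le\Lambda2^{-J_0}R(\bar z_j)\le R(\bar z_j).$$
Thus $w$ is good, which proves the claim.

Every alarm multiplies both $\sqrt{\ell/\sigma}$ and $\ell/\sqrt\sigma$ by at least $\sqrt2$. The bounds (19) therefore sum geometrically over the stages. By (18), a good point is queried within
$$O\big(\sqrt\kappa\,J_0+\sqrt{\kappa L}\,B(\varepsilon)\big)\tag{21}$$
calls.

Finally, let $N$ satisfy (2), and put $t=N/\sqrt\kappa\ge C\log2$. Take $\Lambda=N^2=\kappa t^2$, which is at least $\kappa$ for $C\ge2$. Then (21) is
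$$O\big(N/C+\sqrt\kappa\log t\big)=N\cdot O\big(1/C+(\log t)/t\big).$$
This is at most $N$ when $C$ is a large enough absolute constant. So one of the first $N$ queries is good, and by its definition $\hat z_N$ is good too. ∎

## 6. Proof of Theorem 2

In this section, the constants $c,C>0$ may depend on the run and may change from line to line. There are finitely many stages by Section 4. Assume the algorithm never stops, and consider the last stage. By (1), for $z\in Z$ and $x'\in X$,
$$\|y-y^\star(x')\|\le\big(\|q(z)\|+L\|x-x'\|\big)/\mu.\tag{22}$$

If the warm start never ends, (20) and (22) show that $w_i$ converges linearly to $(x^{\rm in},y^\star(x^{\rm in}))$, and that $\nabla f$ vanishes there. This is case (a).

Otherwise, infinitely many audits are completed. By Lemma 8, $h(z_k)$ decreases to a finite limit $h_\infty\le\Phi(x^{\rm in})$. Put
$$e_k=h(z_k)-h_\infty,\qquad d_k=e_k-e_{k+1},\qquad a_k=R(z_k).$$
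By (11), $0<a_{k+1}^2\le4\ell d_k\to0$. In particular, $e_k>0$. By (1),
$$|h(z_k)-\Phi(x_k)|\le Ca_k^2,\qquad\|\nabla\Phi(x_k)\|\le Ca_k.$$
This proves (b).

Now assume boundedness and the KL property. The cluster set of $(x_k)$ is compact, and on it $\Phi=h_\infty$ and $\nabla\Phi=0$. Cover it by finitely many KL neighbourhoods, and let $\theta$ be the largest of their exponents. As in [1, Theorem 3.14], for all $k$ from some $k_0$ on,
$$e_k^\theta\le|\Phi(x_k)-h_\infty|^\theta+Ca_k^{2\theta}\le Ca_k.\tag{23}$$

The usual KL argument [18] needs one extra step, because $r_k$ may tend to zero. We claim that
$$r_k\ge c\,e_k^{2\theta-1}\qquad(k\ge k_0).\tag{24}$$
Choose $c$ small enough that this holds at $k_0$. The right side is nonincreasing, so the bound persists when $r_{k+1}\ge r_k$. If $r_{k+1}<r_k$, then $r_{k+1}=r_k/2$ and $a_{k+1}\ge a_k/2$. In that case (11) and (23) give
$$r_{k+1}\ge\frac{a_{k+1}^2}{8d_k}\ge\frac{a_k^2}{32e_k}\ge c\,e_k^{2\theta-1},$$
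with $c$ independent of $k$. This proves (24).

Next,
$$d_k\ge c\,e_k^{2\theta}/r_k\qquad(k\ge k_0).\tag{25}$$
If $e_{k+1}\ge e_k/2$, this follows from (11) and (23) at index $k+1$. Otherwise $d_k\ge e_k/2$, and it follows from (24).

By (11), (25) and concavity of $s\mapsto s^{1-\theta}$,
$$\|x_{k+1}-x_k\|\le2\sqrt{d_k/r_k}\le Cd_ke_k^{-\theta}\le C\big(e_k^{1-\theta}-e_{k+1}^{1-\theta}\big).$$
So $x_k$ converges to some $x^*$, with $\|x_k-x^*\|\le Ce_k^{1-\theta}$. The cluster set is thus $\{x^*\}$, and $\theta$ may be taken to be the exponent there. Put $z^*=(x^*,y^\star(x^*))$. By (22) and $a_{k+1}\le2\sqrt{\ell e_k}$,
$$\|z_{k+1}-z^*\|\le Ce_k^{1-\theta}.\tag{26}$$

Let $t_k=\sum_{i<k}\omega_i$. Since $1/r_k\ge\omega_k/\ell$, (25) gives
$$\int_{e_k}^{e_{k_0}}s^{-2\theta}\,ds\ge\sum_{i=k_0}^{k-1}d_ie_i^{-2\theta}\ge c\,(t_k-t_{k_0}).$$
Thus $e_k=O(\exp(-ct_k))$ if $\theta=\frac12$, and $e_k=O(t_k^{-1/(2\theta-1)})$ otherwise.

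Each audit costs at most a constant times the total weight of its epoch. With Lemma 7, this gives $N_{k+1}\le C(1+t_k)$. Substituting in (26) proves the rates. ∎

## 7. Proof of Theorem 3

We use a variant of the chain function of Carmon, Duchi, Hinder and Sidford [19], together with the standard resisting-oracle argument. That chain was used for weakly convex minimization in [20]. We produce its quadratic part by maximizing over $y$.

Define $\varphi$ by $\varphi(1)=0$ and
$$\varphi'(t)=\begin{cases}-|t|,&t\le\frac12,\\t-1,&t\ge\frac12.\end{cases}$$
Then $\varphi\ge0$, $\varphi(0)=\frac14$, $\varphi'(0)=0$, and $\varphi'$ is $1$-Lipschitz. For integers $1\le n\le T$ with $T\ge2$, and for $\chi\in\{0,1\}$, define on $\mathbb R^T$
$$\psi(u)=\tfrac12\|Au-b\|^2+\frac\chi{n^2}\sum_{i=1}^T\varphi(u_i),\qquad Au-b=\Big(\frac{u_1-1}{\sqrt n},\,u_2-u_1,\,\dots,\,u_T-u_{T-1}\Big).$$
We have $\|A\|\le2$, $\min\psi=0$ and $\psi(0)\le T/n^2$.

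**Lemma 10.** Suppose $\chi=1$, or $\chi=0$ and $n=T$. If $u_{T-1}=u_T=0$, then $\|\nabla\psi(u)\|\ge n^{-3/2}/17$.

*Proof.* Let $g=\nabla\psi(u)$. Set $u_0=1$, and $u_i=g_i=0$ for $i>T$. Put $s_0=(1-u_1)/n$ and $s_i=u_i-u_{i+1}$ for $i\ge1$. Then
$$s_i=s_{i-1}+g_i-\chi\varphi'(u_i)/n^2\qquad(i\ge1).\tag{27}$$
Any $2n$ consecutive values $|g_i|$ sum to at most $\gamma:=\sqrt{2n}\|g\|$. Since $12\sqrt2<17$, it suffices to prove $\gamma\ge1/(12n)$.

If $\chi=0$, then $s_T=0$ gives $|s_i|\le\gamma$ for all $i$. Hence $1=ns_0+\sum_{i=1}^Ts_i\le2n\gamma$.

Let $\chi=1$, and let $k\ge0$ be the last index with $u_k>\frac12$. Then $s_k>0$, and $-\varphi'(u_i)=|u_i|$ for $i>k$. Let $s^*=\max_{i\ge k}s_i$, attained at $j\ge k$. Summing (27) gives
$$s_i\ge s^*-\gamma\quad(j\le i\le j+2n),\qquad\sum_{i=j+1}^{j+2n}|u_i|\le n^2\gamma.$$
The first inequality implies $|u_i|+|u_{i+n}|\ge n(s^*-\gamma)$ for $j<i\le j+n$. Summing and comparing with the second gives $s^*\le2\gamma$.

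If $k=0$, then $2\gamma\ge s_0\ge1/(2n)$, and we are done. Suppose $k\ge1$ and $\gamma<1/(12n)$. Then $u_i\ge\frac12-2n\gamma\ge\frac13$ for $k<i\le k+n$. By (27),
$$2\gamma\ge s_{k+n}\ge\frac1{3n}-\gamma,$$
which is a contradiction. ∎

**Parameters.** Put $K=L^2/(64\mu)$ and $S=K\Delta/(324\varepsilon^2)$. The hypothesis gives $S\ge4$. If $\rho>0$, let $n_1=\lceil\sqrt{2K/\rho}\,\rceil$. Since $2K/\rho\ge1/16$, we have $n_1\le5\sqrt{2K/\rho}$.

- If $\rho>0$ and $n_1\le\sqrt S$, take $\chi=1$, $n=n_1$ and $T=\lfloor S/n_1\rfloor$.
- Otherwise, take $\chi=0$ and $n=T=\lfloor\sqrt S\rfloor$.

In both cases $n\le T$, $T\ge2$, $nT\le S$ and $\chi K/n^2\le\rho/2$. Reading $S/n_1$ as $0$ when $\rho=0$, we also have
$$T-1\ge\tfrac13\max\{\sqrt S,\,S/n_1\}\ge c\sqrt\kappa\left[\frac{\sqrt{L\rho}\,\Delta}{\varepsilon^2}+\frac{\sqrt{L\Delta}}\varepsilon\right].\tag{28}$$

**The instance.** Put $\lambda=18\varepsilon n^{3/2}/K$. For matrices $U,V\in\mathbb R^{2T\times T}$ with orthonormal columns, let
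$$f(x,y)=\frac L8\big\langle V^\top y,\,AU^\top x-\lambda b\big\rangle-\frac\mu2\|y\|^2+\frac{\chi K\lambda^2}{n^2}\sum_{i=1}^T\varphi\big((U^\top x)_i/\lambda\big).$$
This function is $\mu$-strongly concave in $y$ and $\rho$-weakly convex in $x$. Its gradient has Lipschitz constant at most $L/4+\max\{\mu,\rho/2\}\le L$.

Its value function is $\Phi(x)=K\lambda^2\psi(U^\top x/\lambda)$. Hence $\inf\Phi=0$ and
$$\frac{g_0^2}{2\mu}\le\Phi(0)\le\frac{324\,\varepsilon^2nT}K\le\Delta.$$
By Lemma 10, $\|\nabla\Phi(x)\|\ge18\varepsilon/17$ whenever $x$ is orthogonal to the last two columns of $U$.

**The resisting oracle.** At query $t\le T$, choose column $t$ of $U$ as a unit vector orthogonal to the earlier columns and to the $x$-parts of queries $1,\dots,t$. Choose column $t$ of $V$ in the same way, using the $y$-parts. Each choice has at most $2T-1$ linear constraints, so it is possible.

At query $t$, the coordinates $i\ge t$ of $U^\top x$ and $V^\top y$ then vanish. Since $A$ is lower bidiagonal and $\varphi'(0)=0$, the value and gradient at that query depend only on the first $t$ columns. So all answers are consistent with the final instance.

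The $x$-parts of the first $T-1$ queries are orthogonal to the last two columns of $U$. All these queries therefore have $\|\nabla\Phi\|>\varepsilon$, and (28) completes the proof. ∎

## References

1. B. Ma, N. Xiao, J. Zhang. Line-search and adaptive step sizes for nonconvex-strongly-concave minimax optimization. arXiv:2601.10086.
2. J. Yang, X. Li, N. He. Nest your adaptive algorithm for parameter-agnostic nonconvex minimax optimization. NeurIPS 2022.
3. X. Li, J. Yang, N. He. TiAda: a time-scale adaptive algorithm for nonconvex minimax optimization. ICLR 2023.
4. X. Zhang, Q. Xu, N. S. Aybat. AGDA+: proximal alternating gradient descent ascent method with a nonmonotone adaptive step-size search for nonconvex minimax problems. arXiv:2406.14371.
5. J. Yang, H. Zhang, Z. Xu. Completely parameter-free single-loop algorithms for nonconvex-concave minimax problems. arXiv:2407.21372.
6. S. Ke, S. Mei, J. Zhang. Efficient parameter-free first-order methods for nonsmooth composite minimax optimization. arXiv:2609.25752.
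7. G. Lan, Y. Ouyang, Z. Zhang. Optimal and parameter-free gradient minimization methods for convex and nonconvex optimization. arXiv:2310.12139.
8. T. Lin, C. Jin, M. I. Jordan. Near-optimal algorithms for minimax optimization. COLT 2020.
9. S. Zhang, J. Yang, C. Guzmán, N. Kiyavash, N. He. The complexity of nonconvex-strongly-concave minimax optimization. UAI 2021.
10. H. Li, Y. Tian, J. Zhang, A. Jadbabaie. Complexity lower bounds for nonconvex-strongly-concave min-max optimization. NeurIPS 2021.
11. W. Wu, H. Zhang, C. Zhang, Y. Li, C. Zheng, C. Fang, H. Li, Z. Lin. Sharp fresh-gradient complexity of nonconvex-strongly-concave minimax optimization. arXiv:2610.00229.
12. M. Zhang, Z. Xu, A. M.-C. So. A single-loop method with optimal leading-order oracle complexity for optimization and game stationarity in nonconvex–concave minimax optimization. arXiv:2609.17973.
13. N. Wang, J. Zhang, S. Zhang. Efficient first order method for saddle point problems with higher order smoothness. SIAM J. Optim. 34 (2024).
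14. G. M. Korpelevich. The extragradient method for finding saddle points and other problems. Ekonomika i Matematicheskie Metody 12 (1976).
15. R. D. C. Monteiro, B. F. Svaiter. An accelerated hybrid proximal extragradient method for convex optimization and its implications to second-order methods. SIAM J. Optim. 23 (2013).
16. D. Kovalev, A. Gasnikov. The first optimal algorithm for smooth and strongly-convex-strongly-concave minimax optimization. NeurIPS 2022.
17. Z. Allen-Zhu. How to make the gradients small stochastically: even faster convex and nonconvex SGD. NeurIPS 2018.
18. H. Attouch, J. Bolte. On the convergence of the proximal algorithm for nonsmooth functions involving analytic features. Math. Program. 116 (2009).
19. Y. Carmon, J. C. Duchi, O. Hinder, A. Sidford. Lower bounds for finding stationary points II: first-order methods. Math. Program. 185 (2021).
20. D. Zhou, Q. Gu. Lower bounds for smooth nonconvex finite-sum optimization. ICML 2019.
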